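\documentclass[12pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\inv}{^{-1}}
\newcommand{\sbl}[1]{\langle#1\rangle}
\newcommand{\F}{\mathbb{F}}

\title{Finite Simple Automorphic Loops Are Groups}
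\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A loop is automorphic if its inner mapping group consists of automorphisms. Using the classification of finite simple groups, we prove that every finite simple automorphic loop is a group. More generally, the factor of a finite automorphic loop by its solvable radical is a group.

We deduce the Lagrange and Cauchy Theorems for all finite automorphic loops. We also show that Sylow $p$-subloops exist, that they are conjugate under the inner mapping group, and that every $p$-subloop lies in one of them. The same holds for Hall $\pi$-subloops in the solvable case. This settles, for finite loops, all the problems posed by Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y in \emph{The structure of automorphic loops}.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{loop} is a set $Q$ with a multiplication and a neutral element $1$ such that the translations $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ are bijective for all $x\in Q$. The group generated by the translations is the \emph{multiplication group} $\Mlt(Q)$, and the stabilizer of $1$ in it is the \emph{inner mapping group} $\Inn(Q)$. The loop is \emph{automorphic} if $\Inn(Q)\le\Aut(Q)$. This class was introduced by Bruck and Paige \cite{BP}; see \cite{Bruck} for general loop theory and \cite{V} for a survey.

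Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y \cite{KKPV} proved that automorphic loops of odd order are solvable and satisfy the Lagrange and Cauchy Theorems. They asked whether a nonassociative finite simple automorphic loop exists, and whether the Lagrange, Cauchy, Sylow and Hall Theorems hold in general \cite[Problems 10.1--10.3]{KKPV}.

Several partial answers are known. Grishkov, Kinyon and Nagy \cite{GKN} proved that finite commutative automorphic loops and finite automorphic $2$-loops are solvable. Computer searches exclude nonassociative simple automorphic loops of order less than $2500$ \cite{JKNV}, and indeed less than $4096$ \cite{V}. The multiplication group of such a loop cannot have a regular socle \cite[Prop. 7.3]{KKPV}. Cs\"org\H{o} \cite{Cs} showed that the order of an element divides the order of a finite automorphic loop. Greer \cite{Greer} obtained Sylow and Hall subloops in commutative automorphic loops of odd order, building on Glauberman's work on Bruck loops \cite{Gl1,Gl2}.

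Here we answer these questions for all finite automorphic loops. The main result is Theorem \ref{thm:main}: \emph{every finite simple automorphic loop is a group}. Its proof uses the classification of finite simple groups and, for the sporadic groups, data from the \textsc{Atlas} \cite{Atlas}. It does not use the computer searches just mentioned.

\subsection{Summary of results}

\S\S\ref{sec:prelim}, \ref{sec:inversion}: We collect known facts and study the conjugates of the inversion map $J$ under $\Mlt(Q)$. Two properties of a translation $L_x$ drive the paper. It centralizes the stabilizer of $x$ in $\Inn(Q)$, as was exploited in \cite{JKNV}. Moreover, all pairs $(y,yL_x)$ lie in a single orbit of $\Mlt(Q)$, so that $L_x$ is a finite analog of a Clifford translation of a symmetric space.

\S\S\ref{sec:minimal}, \ref{sec:almost}: We consider a nonassociative finite simple automorphic loop $Q$ of least order. We show that $\Mlt(Q)$ is almost simple and that $\Inn(Q)$ is the centralizer of an outer involution. We then eliminate every such involution.

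\S\ref{sec:radical}: We obtain the Lagrange and Cauchy Theorems, and show that a finite automorphic loop is an extension of a solvable loop by a group (Theorem \ref{thm:radical}). It follows that locally finite simple automorphic loops are groups.

\S\ref{sec:hall}: We prove the Sylow and Hall Theorems, including conjugacy and containment (Theorem \ref{thm:sylow}). The difficulty is that the Frattini argument yields a subgroup of $\Mlt(Q)$ rather than a subloop of $Q$, and we must show that an orbit of this subgroup is closed under multiplication.

\section{Preliminaries}
\label{sec:prelim}

Mappings act on the right, $g^h=h\inv gh$ and $[g,h]=g\inv g^h$. For an automorphic loop $Q$ we always write
\[
G=\Mlt(Q),\qquad H=\Inn(Q),\qquad T_x=R_xL_x\inv,\qquad P_x=R_xL_{x\inv}\inv,
\]
and $J$ for the map $x\mapsto x\inv$. The \emph{commutant} $C(Q)$ is the set of all $x$ with $T_x=1$. The \emph{left nucleus} is the set of all $x$ for which $L_x$ commutes with every $R_y$, and the \emph{nucleus} is the set of all $x$ that associate with any two elements in any position. A loop is \emph{solvable} if it has a subnormal series whose factors are abelian groups.

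The blocks of $G$ containing $1$ are precisely the normal subloops $N$ of $Q$, and $G$ induces $\Mlt(Q/N)$ on the cosets of $N$. Thus $Q$ is simple if and only if $G$ is primitive. Inner mappings of subloops and factor loops of $Q$ are induced by inner mappings of $Q$.

The following facts can be found in \cite[\S2, Cor. 3.5, Thms. 6.6 and 7.4, Cor. 7.5]{KKPV}, except for the commutative case of (v), which is \cite[Thm. 2]{GKN}. Several of them go back to \cite{BP,JKNV}.

\begin{proposition}\label{prp:known}
Let $Q$ be an automorphic loop.
\begin{enumerate}
\item[(i)] $Q$ is power-associative and $(xy)\inv=y\inv x\inv$. Thus $J$ centralizes $H$ and normalizes $G$, with $R_x^J=L_{x\inv}$.
\item[(ii)] The nucleus equals the left nucleus. The nucleus, the commutant, and all characteristic subloops of normal subloops are normal in $Q$.
\item[(iii)] $P_x=L_{x\inv}\inv R_x$ and $P_x^n=P_{x^n}$ for all $n\in\mathbb Z$.
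\item[(iv)] If $Q$ is finite, every minimal normal subloop is a direct product of isomorphic simple loops. So is $Q$ itself if it is characteristically simple.
\item[(v)] If $Q$ is finite, and is commutative or of odd order, then $Q$ is solvable.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:lagrange}
Let $Q$ be a finite automorphic loop such that every simple factor loop of a subloop of $Q$ is a group. Then $|S|$ divides $|Q|$ for every $S\le Q$, and $Q$ has an element of order $p$ for every prime $p$ dividing $|Q|$.
\end{lemma}
\begin{proof}
This is clear if $Q$ is simple. Otherwise take a proper nontrivial normal subloop $N$ and use induction. We have $|S|=|SN/N|\,|S\cap N|$. An element of order $p$ in $Q/N$ lifts to an element whose order is divisible by $p$.
\end{proof}

\section{Conjugates of the inversion}
\label{sec:inversion}

In this section $Q$ is any automorphic loop. The first lemma is a form of \cite[\S4]{JKNV}.

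\begin{lemma}\label{lem:fix}
Let $K\le H$. Then the set $\Fix(K)$ of fixed points is a subloop, and $L_x$, $R_x$ centralize $K$ for every $x\in\Fix(K)$. Elements of $H$ that are conjugate in $G$ are conjugate in $H$.
\end{lemma}
\begin{proof}
The elements $h\in H$ are automorphisms, so $L_x^h=L_{xh}$ and $R_x^h=R_{xh}$. This gives the first assertion. If $h,h^g\in H$, then $h$ fixes $x=1g\inv$. Hence $R_xg\in H$ conjugates $h$ to $h^g$.
\end{proof}

Put $\widehat G=G\sbl J$ and $J_x=JP_x$, so that $P_x=JJ_x$. The maps $J_x$ are the left translations of the core studied in \cite[\S3]{KKPV}.

\begin{lemma}\label{lem:Jx}
Let $x,y\in Q$.
\begin{enumerate}
\item[(i)] $J_x^g=J_{xg}$ for all $g\in\widehat G$.
\item[(ii)] $1P_x=x^2$, and $P_x=T_x$ if $x^2=1$. Thus $P_x=1$ if and only if $x^2=1$ and $x\in C(Q)$.
\item[(iii)] $(y,yL_x)=(1,x)R_y$. Consequently, if $g$ is conjugate to $L_x$ in $G$, then $JJ^g$ is conjugate to $P_x$, and $g$ has no fixed points unless $x=1$.
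\end{enumerate}
\end{lemma}
\begin{proof}
We have $J^{R_x}=J(R_x^J)\inv R_x=J_x$. The stabilizer $H\sbl J$ of $1$ in $\widehat G$ centralizes $J$, so $J^g=J_{1g}$ for all $g\in\widehat G$, and (i) follows. Part (ii) and the first formula of (iii) are immediate. If $g=L_x^a$ and $y=1a\inv$, then $JJ^g=(J_yJ_{yL_x})^a=P_x^{R_ya}$.
\end{proof}

\section{A minimal counterexample}
\label{sec:minimal}

Until Theorem \ref{thm:main}, \emph{$Q$ denotes a nonassociative finite simple automorphic loop of least order}. Then $G$ is primitive and $H$ is maximal in $G$. By Proposition \ref{prp:known}, $|Q|$ is even, $Q$ is not commutative, and the commutant and the nucleus are trivial. Lemma \ref{lem:lagrange} applies to all proper subloops of $Q$. The equality $H=C_G(J)$ below is \cite[Lem. 7.2]{KKPV}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $J$ is an involution, $J\notin G$, and $H=C_G(J)$.
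\item[(ii)] If $x\ne1$, then $P_x\neq1$ and $1\ne T_x\in C_H(P_x)$.
\item[(iii)] The product of three pairwise commuting conjugates of $J$ is a conjugate of $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $J\in G$, then $J\in H\le \Aut(Q)$ and $Q$ is commutative. So $J\notin G$. Since $C(Q)=1$, both $T_x$ and $P_x$ are nontrivial for $x\ne1$. In particular $J_x\ne J$, so $C_G(J)=H$ and the map $x\mapsto J_x$ is injective. The automorphism $T_x$ fixes $x$ and hence centralizes $P_x$.

Suppose that $J$, $J_x$, $J_y$ commute pairwise. Then $P_{x^2}=P_x^2=1$, so $x^2=1$ and $JJ_x=T_x\in H$. As $T_x$ centralizes $J_y$, it fixes $y$, and so it commutes with $L_y$. Therefore $J_{yx}=J_x^{L_y}=(JT_x)^{L_y}=J_yJJ_x$.
\end{proof}

The next lemma is where we use the minimality of $Q$. Recall that a \emph{component} of a group is a quasisimple subnormal subgroup.

\begin{lemma}\label{lem:component}
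Let $1\ne K\le H$.
\begin{enumerate}
\item[(i)] Let $M\le C_G(K)$ be normalized by $C_H(K)$. Then the orbit $S=1M$ is a proper subloop, and $L_x,R_x\in MC_H(K)$ for all $x\in S$.
\item[(ii)] $J$ centralizes every component of $C_G(K)$ that it normalizes.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $\Gamma=MC_H(K)$, so that $S=1\Gamma\subseteq\Fix(K)\neq Q$. If $x=1m$ with $m\in M$, then $L_xm\inv$ and $R_xm\inv$ lie in $C_H(K)$ by Lemma \ref{lem:fix}. So $L_x,R_x\in\Gamma$. The finite set $S$ is thus closed under multiplication.

(ii) Let $E$ be a $J$-invariant component, and let $M$ be the product of its $C_H(K)$-conjugates. Each of these conjugates is $J$-invariant. Suppose that $E\not\le H$, so that $S=1M\ne1$. Let $S_0$ be a maximal proper block of $\Gamma$ on $S$ containing $1$. By (i), $S_0$ is a normal subloop of $S$. The group $\Gamma$ induces a primitive group $\bar\Gamma$ on $\bar S=S/S_0$, which contains $\Mlt(\bar S)$ and whose point stabilizer consists of automorphisms of $\bar S$. Hence $\Mlt(\bar S)\unlhd\bar\Gamma$, and $\bar S$ is characteristically simple. By Proposition \ref{prp:known}(iv) and minimality, $\bar S$ is a group.

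Since $M$ is transitive on $\bar S$, some conjugate of $E$ maps onto a component $\bar E$ of $\bar\Gamma$. A component lies in or centralizes any given normal subgroup, and $\Mlt(\bar S)$ contains its centralizer in $\Sym(\bar S)$. So $\bar E\le\Mlt(\bar S)$. Hence $\bar S$ is a product of nonabelian simple groups, and $\bar E$ is a simple factor of its left or right regular representation. But $J$ interchanges these two representations and normalizes $\bar E$, a contradiction.
\end{proof}

For the diagonal case we need a fact about products of conjugacy classes. We identify a nonabelian simple group with its group of inner automorphisms.

\begin{lemma}\label{lem:classes}
Let $W$ be a nonabelian finite simple group, and let $b,c\in\Aut(W)$ with $C_W(c)\ne1$. If $(b^yc)^2=1$ for all $y\in W$, then $b=1$ or $c=1$.
\end{lemma}
\begin{proof}
Let $\mathcal C=c^W$. For $a\in b^W$ and $d\in\mathcal C$ we have $(ad)^2=1$, that is, $a^2d^a=d\inv$. Since $a\in bW$, this gives $a^2\mathcal C^b=\mathcal C\inv=b^2\mathcal C^b$. The stabilizer of $\mathcal C^b$ in $W$ under left multiplication is a normal subgroup of order at most $|\mathcal C|<|W|$, so it is trivial. Thus $a^2=b^2$ for all $a\in b^W$, which forces $b^2=1$. Now every $a\in b^W$ inverts $c$, so $[W,b]$ centralizes $c$. If $b\ne1$, then $[W,b]=W$ and $c=1$.
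\end{proof}

\begin{proposition}\label{prp:almost}
There is a nonabelian simple group $G_0$ with $G_0\le G<\widehat G\le\Aut(G_0)$.
\end{proposition}
\begin{proof}
Let $N\le G$ be a minimal normal subgroup of $\widehat G$. It is transitive. If $N$ is abelian, then $C_N(J)=N\cap H=1$ and $|Q|=|N|$ is odd, which is false. So $N$ is a direct product of copies of a nonabelian simple group $W$. These factors are permuted transitively by $H\times\sbl J$, so $J$ normalizes all of them or none.

Suppose that $J$ normalizes all of them. If $W_1$, $W_2$ are distinct factors, then $K=C_{W_2}(J)$ is a nontrivial subgroup of $H$, and Lemma \ref{lem:component}(ii) gives $W_1\le H$. Then $N\le H$, which is absurd. So $G_0=N$ is simple. It is not regular, as $C_N(J)\ne1$. Its centralizer in the primitive group $\widehat G$ is therefore trivial, as required.

Suppose now that $N=\prod_{i=1}^k(W_i\times W_i^J)$. Then $N\cap H$ is the product of the diagonal subgroups $\Delta_i=\{aa^J\mid a\in W_i\}$. We identify the set $Q$ with $W^k$, so that $W_i\times W_i^J$ acts on the $i$th coordinate by left and right multiplications in $W$. The group $H$ permutes the coordinates and applies automorphisms or antiautomorphisms of $W$ to them.

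Choose an involution $s\in W$, which is a square in $W$ if $W$ has elements of order $4$. Let $x=(s,1,\dots,1)$ and $g=L_x$. By Lemma \ref{lem:Jx}(iii), every $y\in Q$ differs from $yg$ in exactly one coordinate $i$, and there $y_i\inv(yg)_i$ is an involution. By Lemma \ref{lem:fix}, $g$ centralizes $\Delta_2,\dots,\Delta_k$, so it acts coordinatewise as $(g_1,\dots,g_k)$. Here $g_2,\dots,g_k$ fix $1$. Hence $g_1$ has no fixed points, and then $g_2=\dots=g_k=1$. For some $\beta\in\Aut(W)$ we have
\[
yg_1=y^\beta s\quad\text{for all $y\in W$},\qquad\text{or}\qquad yg_1=(y\inv)^\beta s\quad\text{for all $y\in W$}.
\]
As $g$ centralizes the stabilizer of $x$ in $\Delta_1$, the automorphism $\beta$ centralizes $C_W(s)$.

In the first case, $y\inv y^\beta s=(\beta\inv)^y\beta s$ is an involution for all $y\in W$. By Lemma \ref{lem:classes}, $\beta=1$ or $\beta=s$. So $g$ lies in a simple factor of $N$, and $C_G(g)$ is transitive. Then $G=C_G(g)H$, and every conjugate of $L_x$ is a left translation of $Q$. For each $y\in Q$ the conjugate $R_yL_xR_y\inv$ maps $1$ to $x$, so it equals $L_x$. Thus $x$ lies in the nucleus, a contradiction.

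In the second case, $(y^\beta y)\inv s=(\beta y)^{-2}\beta^2s$ is an involution for all $y\in W$. If $s=y^2$, then $y^\beta=y$ and this element is trivial. So $W$ has no elements of order $4$. Since $\beta$ does not invert $W$, some $w\in\beta W$ has $w^2\ne1$. Lemma \ref{lem:classes} with $b=w^{-2}$ and $c=\beta^2s$ gives $\beta^2=s$. Let $U$ be a Sylow $2$-subgroup of $W$ containing $s$. It is elementary abelian, so $U\sbl\beta$ is an abelian Sylow $2$-subgroup of $W\sbl\beta$ whose only nontrivial square is $s$. By Burnside's fusion theorem, $s$ is conjugate to no other element of $U$. The transfer $W\to U$ therefore maps $s$ to $s$, although $W$ is perfect.
\end{proof}

\section{Finite simple automorphic loops}
\label{sec:almost}

We keep the notation of \S\ref{sec:minimal}. Thus $J$ is an involution in $\Aut(G_0)\setminus G$ and $H\cap G_0=C_{G_0}(J)$. We may replace $(G,J)$ by a conjugate under $\Aut(G_0)$. We regard $A_5$, $A_6$, $\PSL_3(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(5)$, $\PSL_2(9)$, $\PSL_2(7)$, $\PSU_3(3)$ and $\PSL_2(8)$, respectively. The Tits group does not occur, because all involutions in its automorphism group are inner \cite{Atlas}.

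\subsection{Alternating and sporadic groups}

\begin{lemma}\label{lem:sporadic}
$G_0$ is a group of Lie type.
\end{lemma}
\begin{proof}
Let $G_0=A_n$ with $n\ge7$. Then $G=A_n$ and $J$ is odd. By Lemma \ref{lem:basic}(iii), $J$ is not a transposition, so we may take $J=(12)(34)(56)\cdots$. The elements $(12)(34)$ and $(13)(24)$ of $H$ are conjugate in $G$. They are not conjugate in $H$, which permutes the cycles of $J$. This contradicts Lemma \ref{lem:fix}.

Let $G_0$ be sporadic. Then $G=G_0$, and $H$ is a maximal subgroup of $G$ that is the centralizer of an outer involution. By \cite{Atlas} (see also \cite[\S5.3]{GLS}), the possibilities are those in the table below. The centralizers of the other outer involutions, which occur for $M_{12}$, $M_{22}$, $HS$, $Fi_{22}$ and $HN$, are not maximal in $G_0$. We write $k_m(X)$ for the number of conjugacy classes of elements of order $m$ in $X$.
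\[
\begin{array}{llccc}
G&H&m&k_m(H)&k_m(G)\\ \hline
M_{22}&2^3{:}\PSL_3(2)&2&\ge2&1\\
J_2&\PGL_2(7)&8&2&1\\
HS&S_8&2&4&2\\
J_3&\PSL_2(17)&8&2&1\\
McL&M_{11}&8&2&1\\
He&3{\cdot}S_7&2&3&2\\
Suz&J_2{:}2\ \text{ or }\ M_{12}{:}2&2&3&2\\
O'N&J_1&5&2&1\\
Fi_{22}&\Omega_8^+(2){:}S_3&2&\ge4&3\\
Fi_{24}'&Fi_{23}\ \text{ or }\ 2^2{\cdot}\PSU_6(2){:}S_3&2&\ge3&2
\end{array}
\]
In every row $k_m(H)>k_m(G)$, contrary to Lemma \ref{lem:fix}.
\end{proof}

Let $p$ be the defining characteristic of $G_0$. The involution $J$ is an inner-diagonal, graph, field or graph-field automorphism, in the terminology of \cite[\S2.5]{GLS}.

\subsection{Field and graph-field automorphisms}

\begin{lemma}\label{lem:field}
$J$ is not a field or graph-field automorphism.
\end{lemma}
\begin{proof}
Suppose that it is. By \cite[Prop. 4.9.1]{GLS} we may assume that $G_0=O^{p'}(\mathbf G_{\sigma^2})$ and that $J$ is induced by $\sigma$, where $\mathbf G$ is a simple algebraic group of adjoint type and $\sigma$ is a standard Steinberg endomorphism. Thus $\sigma$ is of Suzuki--Ree type, or $\sigma=\gamma\varphi_q$, where $\varphi_q$ is the $q$-power map and $\gamma$ is a graph automorphism of order at most $3$. If $\gamma$ has order $3$, then $G_0={}^3D_4(q^2)$.

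If $G_0=\PSL_2(q^2)$ with $q$ odd, then $H\cap G_0=\PGL_2(q)$. All involutions of $G_0$ are conjugate, whereas $H$ does not fuse those inside and outside $\PSL_2(q)$. By Lemma \ref{lem:fix} we may exclude this case.

Let $\mathbf U$ be the unipotent radical of the standard Borel subgroup, $U=\mathbf U_\sigma\le H$, and $U^*=\mathbf U_{\sigma^2}$. Call $\mathbf G$ \emph{special} if it has type $B_n$, $C_n$ $(n\ge2)$ or $F_4$ with $p=2$, or type $G_2$ with $p=3$. Let $X_\alpha$ be the root subgroup of $G_0$ for the highest root. Put $Z=X_\alpha$ if $\mathbf G$ is not special, and $Z=X_\alpha X_\beta$, with $\beta$ the highest short root, if it is. By \cite[Thm. 3.3.1]{GLS}, $Z(U^*)=Z$ and $Z(U)\le Z$.

We claim that $C_H(U)\le Z$. Identify the quotient of $\mathbf U$ by the nonsimple root subgroups with the product of the simple root subgroups. Then $U$ maps onto the group of $\sigma$-fixed points of this quotient, which contains $e=(1,\dots,1)$. So $U$ contains a regular unipotent element, and $U^*$ is the only Sylow $p$-subgroup of $G_0$ containing $U$. Hence any $h\in C_H(U)$ normalizes $U^*$, and $h=wd\nu$, where $w\in U^*$, $d$ is diagonal, and $\nu$ is a product of standard field and graph automorphisms. Since $h$, $w$ and $\nu$ fix $e$, so does $d$, and thus $d=1$. Then $\nu$ fixes every $\sigma$-fixed point of the quotient.

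If $G_0={}^3D_4(q^2)$, then $\nu$ comes from an automorphism of $\F_{q^6}$ that is trivial on $\F_{q^3}$, so $\nu\in\sbl J$. In the other cases $\nu$ preserves each $\sigma$-orbit of simple roots, so $\nu$ or $\nu J$ is a field automorphism. This field automorphism is trivial on $\F_q$ if $\sigma=\varphi_q$, and is trivial otherwise. Again $\nu\in\sbl J$. Since $\nu\in G$ and $J\notin G$, we get $\nu=1$. Hence $h\in U^*\cap H=U$, and $h\in Z(U)\le Z$ as claimed.

Choose $z\in X_\alpha\setminus H$, and let $x=1z$ and $g=L_x$. As $z$ centralizes $U$, the group $U$ fixes $x$, so $g$ centralizes $U$. Then $gz\inv\in C_H(U)$, and so $g\in Z$. Also $P_x=[J,z]\in Z$ has order $p$. By Lemma \ref{lem:Jx}(iii),
\begin{equation}\label{eqn:field}
\text{$(u^J)\inv u$ has order $p$ for every conjugate $u$ of $g$.}
\end{equation}
In particular, no conjugate of $g$ lies in $H$.

Suppose that $\mathbf G$ is not special. Then $E=\sbl{X_\alpha,X_{-\alpha}}\cong\SL_2(q^2)$ is $J$-invariant, and $J$ acts nontrivially on it. So $g$ has a conjugate $u$ in a Sylow $p$-subgroup of $E$ that is not $J$-invariant. Now $(u^J)\inv u$ is a product of two transvections with different centers. Its trace is not $2$, contrary to \eqref{eqn:field}.

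Suppose that $\mathbf G$ is special. Then $G_0=\mathbf G_{\sigma^2}$, and $\alpha$, $\beta$ are part of a basis of the root lattice. So the diagonal subgroup of $G_0$ has three orbits on $Z\setminus\{1\}$: the nontrivial elements of $X_\alpha$, those of $X_\beta$, and the rest. If $\sigma=\varphi_q$, all three orbits meet $H$. If $\sigma$ is of Suzuki--Ree type, the third orbit meets $H$, so $g$ is a root element. Then $g$ is conjugate to an element $u$ of the root subgroup of one of the two simple roots joined by a multiple bond. Since $\sigma$ interchanges these two root subgroups, $(u^J)\inv u$ is a regular unipotent element of a subgroup of type $B_2$ or $G_2$. It has order $p^2$, contrary to \eqref{eqn:field}.
\end{proof}

\subsection{Inner-diagonal and graph automorphisms}

Let $G_0$ be defined over $\F_q$. As $J\notin G_0$, the group $G_0$ is classical or of type $E_6^\epsilon$ or $E_7$. Here $\epsilon=\pm$ distinguishes the untwisted and twisted groups, and likewise the linear and unitary groups. We treat $\PSp_4(q)$ as $\Omega_5(q)$ and $\PSL_4^\epsilon(q)$ as $\POm_6^\epsilon(q)$. We use the following description of $J$, from \cite[\S4.5, Prop. 4.9.2]{GLS} and \cite[\S\S8, 19]{AS}.

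\emph{For $p$ odd.} If $G_0$ is classical with natural module $V$, then $J$ is induced by a nonscalar linear map or similitude $j$ with $j^2$ scalar (after applying triality if necessary), or $J$ is a graph automorphism of $\PSL_n^\epsilon(q)$ of orthogonal or symplectic type. If $G_0=E_6^\epsilon(q)$, the centralizer of $J$ has type $F_4$ or $C_4$. If $G_0=E_7(q)$, its semisimple part has type $A_7$ or $E_6$.

\emph{For $p=2$.} Here $J$ is a graph automorphism. Either $O_2(C_{G_0}(J))\ne1$, or $(G_0,C_{G_0}(J))$ is one of
\[
(\PSL_n^\epsilon(q),\Sp_{2\lfloor n/2\rfloor}(q)),\qquad(\Omega_{2n}^\epsilon(q),\Sp_{2n-2}(q)),\qquad(E_6^\epsilon(q),F_4(q)).
\]
In the orthogonal case $J$ is then a transvection, up to triality.

The possibility $O_2(C_{G_0}(J))\ne1$ for $p=2$ can be discarded at once. By the Borel--Tits Theorem \cite[Thm. 3.1.3]{GLS}, $H$ would normalize a proper parabolic subgroup of $G_0$. By maximality $H\cap G_0$ would be that subgroup, and $|Q|$ would be odd.

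\begin{lemma}\label{lem:large}
None of the following occurs:
\begin{enumerate}
\item[(i)] $G_0=\POm_m^\epsilon(q)$, $m\ge5$, and $J$ is induced by a reflection or a transvection;
\item[(ii)] $G_0=\PSL_n^\epsilon(q)$, $n\ge6$ is even, and $J$ is a graph automorphism of symplectic type;
\item[(iii)] $G_0$ has type $E_6^\epsilon$ or $E_7$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) There are three linearly independent, pairwise orthogonal vectors of the same nonzero norm whose reflections (or transvections) are conjugate to $J$. The product of these three maps has a commutator space of dimension $3$. It is not a scalar multiple of a reflection or transvection, contrary to Lemma \ref{lem:basic}(iii).

(ii) Take a decomposition $V=V_1\oplus V_2$ with $\dim V_1=2$ that is orthogonal for the symplectic structure defined by $J$. The image $K$ of $\SL^\epsilon(V_1)\cong\Sp_2(q)$ lies in $H$. The image of $\SL^\epsilon(V_2)$ is a component of $C_G(K)$ on which $J$ induces a graph automorphism. This contradicts Lemma \ref{lem:component}(ii).

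(iii) The long root subgroups of each of the centralizers $F_4$, $C_4$, $A_7$, $E_6$ are root subgroups of the ambient algebraic group. So $H$ contains a subgroup $K\cong\SL_2(q)$ generated by two opposite root subgroups of $G_0$. The group $E=O^{p'}(C_{G_0}(K))$ is a $J$-invariant component of $C_G(K)$. It has type $A_5^\epsilon$ when $G_0=E_6^\epsilon(q)$, and type $D_6$ when $G_0=E_7(q)$. The centralizer of $K$ in $C_{G_0}(J)$ has semisimple part of type $C_3$ or $A_5$, respectively. So $J$ does not centralize $E$, contrary to Lemma \ref{lem:component}(ii).
\end{proof}

\begin{lemma}\label{lem:even}
$p$ is odd.
\end{lemma}
\begin{proof}
Let $p=2$. It remains to consider $G_0=\PSL_n^\epsilon(q)$ with $n$ odd and $H\cap G_0=\Sp_{n-1}(q)$. This subgroup preserves a unique decomposition of $V$ into a point and a hyperplane, so $H$ normalizes the stabilizer of that decomposition in $G_0$. By maximality this stabilizer is $\Sp_{n-1}(q)$. Its order is $|\mathrm{GL}_{n-1}^\epsilon(q)|/(n,q-\epsilon)$, so $n=3$ and $q-\epsilon$ divides $3$. With our conventions, $G_0=\PSL_3(4)$.

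Let $\varphi$ be the standard field automorphism, and take $J$ to be the inverse transpose. As $G=G_0H$, the group $G/G_0$ centralizes $J$ in $\mathrm{Out}(G_0)\cong2\times S_3$, so $G\le G_0\sbl{J,\varphi}$. Now $J\notin G$. Moreover $G$ interchanges points and lines, since otherwise $H$ lies properly in the stabilizer of a point. Hence $G=G_0\sbl{J\varphi}$.

Both $J$ and $J\varphi$ invert an element $a\in\PSL_3(2)$ of order $7$. Since $N_{G_0}(\sbl a)$ is a Frobenius group of order $21$, we get $C_G(a)=\sbl a$. For $x=1a$ we have $P_x=a^2$, and so $C_H(P_x)=1$. This contradicts Lemma \ref{lem:basic}(ii).
\end{proof}

So $G_0$ is classical and $q$ is odd. A \emph{fundamental subgroup} of $G_0$ is a subgroup generated by two opposite long root subgroups. It is isomorphic to $\SL_2(q)$, unless it is $G_0=\PSL_2(q)$. If $J$ normalizes a fundamental subgroup, it induces on it an element of $\PGL_2(q)$.

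\begin{lemma}\label{lem:fundamental}
$J$ centralizes every fundamental subgroup that it normalizes.
\end{lemma}
\begin{proof}
Suppose that $J$ acts nontrivially on the fundamental subgroup $E$. If $E=G_0$, put $M=G_0$, $\Gamma=G$ and $S=Q$. Otherwise the central involution $z$ of $E$ lies in $H$. Distinct fundamental subgroups with center $\sbl z$ commute, as one sees from the eigenspaces of $z$. Let $M=E_1\cdots E_r$ be the product of the $C_H(z)$-conjugates of $E$, and put $\Gamma=MC_H(z)$. By Lemma \ref{lem:component}(i), $S=1M$ is a proper subloop. In both cases $L_x,R_x\in\Gamma$ for all $x\in S$.

Let $\Delta_i$ be the set of the $q+1$ Sylow $p$-subgroups of $E_i$, and let $\Delta=\bigcup_i\Delta_i$. The group $\Gamma\sbl J$ acts on $\Delta$. The involution $J$ fixes two points in every $\Delta_i$, or none in any.

Suppose that it fixes two. For $y\in S$ let $\Phi(y)$ be the set of fixed points of $J_y$ in $\Delta$, so that $\Phi(yg)=\Phi(y)g$ for $g\in\Gamma$. Each $E_i$ is $2$-transitive on $\Delta_i$ and trivial on the other $\Delta_j$. So every subset meeting each $\Delta_i$ in two points has the form $\Phi(y)$. Since $q+1\ge4$, there is $x\in S$ with $\Phi(x)\cap\Phi(1)=\emptyset$. Applying $R_y$, we get $\Phi(y)L_x\cap\Phi(y)=\emptyset$ for all $y\in S$. But for any $\delta\in\Delta$ there is $y\in S$ with $\delta,\delta L_x\in\Phi(y)$. Then $\delta L_x$ lies in this intersection, a contradiction.

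So $J$ fixes no point of $\Delta$. Then $C_M(J)$ is a $p'$-group, and $p$ divides $|S|$. If $S\ne Q$, Lemma \ref{lem:lagrange} gives an element $x=1m\in S$ of order $p$, with $m\in M$. Now $P_x=[J,m]\in M$ has order $p$ and is inverted by $J$. It has a nontrivial projection to some $E_i/Z(E_i)$, so $J$ fixes a point of $\Delta_i$, a contradiction.

We are left with $G_0=\PSL_2(q)$, where $J\in\PGL_2(q)\setminus G_0$ has no fixed point on the projective line. Then $q=p^f\equiv1\pmod4$. All involutions of $\PGL_2(q)\setminus G_0$ are conjugate, so $J$ inverts a cyclic subgroup $A\le\PGL_2(q)$ of order $q+1$. Let $a$ generate $A\cap G_0$, which has odd order $(q+1)/2$. For $x=1a$ we have $P_x=a^2$. Since $p$ has order $2f$ modulo $(q+1)/2$, the centralizer of $a^2$ in $\Aut(G_0)$ is $A$. By Lemma \ref{lem:basic}(ii), $T_x$ is the involution of $A$, which lies in $JG_0$. Then $J\in G$, a contradiction.
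\end{proof}

\begin{theorem}\label{thm:main}
Every finite simple automorphic loop is a group.
\end{theorem}
\begin{proof}
We continue with the minimal counterexample. In each remaining case we contradict Lemma \ref{lem:component}, \ref{lem:large} or \ref{lem:fundamental}. The last of these excludes $\PSL_2(q)$.

\emph{Let $G_0=\PSL_n^\epsilon(q)$, $n\ge3$, $n\neq4$.} Suppose that $J$ is induced by a linear map $j$. Then $V=V_1\oplus V_2$ with $j$-invariant summands, orthogonal if $\epsilon=-$, where $\dim V_1=2$ and $j$ is not scalar on $V_1$. For $\epsilon=+$ take $V_1=\sbl{v,vj}$, where $v$ is not an eigenvector. For $\epsilon=-$ the map $j$ has two eigenspaces, both nondegenerate or both totally isotropic, and we span a nondegenerate $V_1$ by one vector from each. If $J$ is a graph automorphism, it has orthogonal type by Lemma \ref{lem:large}(ii). Then we take $V_1$ to be a nondegenerate plane of the corresponding orthogonal structure, and $V_2=V_1^\perp$. In all cases $J$ normalizes the fundamental subgroup $\SL^\epsilon(V_1)$ but does not centralize it.

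In the symplectic and orthogonal cases let $j^2=\lambda$, and let $\mu$ be the multiplier of $j$. Then $\mu=\pm\lambda$, and $(uj,v)=(\lambda/\mu)(u,vj)$ for all $u,v\in V$.

\emph{Let $G_0=\PSp_{2n}(q)$, $n\ge3$.} If $\mu=-\lambda$, then $(u,vj)$ is a nondegenerate symmetric form. So some plane $V_1=\sbl{v,vj}$ is nondegenerate, and $J$ acts nontrivially on the fundamental subgroup $\Sp(V_1)$. If $\mu=\lambda$, then $\lambda$ is a nonsquare, because $J\notin G_0$. Then $V$ is a symplectic space over $\F_q[j]\cong\F_{q^2}$. Let $V_1$ be a nondegenerate plane over this field, and let $K\le H$ be generated by the involution that is $-1$ on $V_1$ and $1$ on $V_1^\perp$. Then $\Sp(V_1)\cong\Sp_4(q)$ is a component of $C_G(K)$ on which $J$ acts nontrivially.

\emph{Let $G_0=\POm_m^\epsilon(q)$, $m\ge5$.} It suffices to find a $j$-invariant nondegenerate $4$-space $V_1$ of plus type on which $j$ is nonscalar with determinant $\mu^2$. Such a $j$ normalizes both fundamental factors of $\Omega(V_1)=\SL_2(q)\circ\SL_2(q)$, and it does not centralize both.

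If $\mu=-\lambda$, then $(v,vj)=0$ for all $v$. So $V$ is an orthogonal sum of planes $\sbl{v,vj}$ of discriminant $\mu$, and we take the sum of two of them. If $\mu=\lambda$ is a nonsquare, then $V$ is an orthogonal space of dimension at least $3$ over $\F_q[j]$, and we take a hyperbolic plane over that field. In the remaining case we may assume that $\mu=\lambda=1$. By Lemma \ref{lem:large}(i), both eigenspaces of $j$ have dimension at least $2$, and one of them has dimension at least $3$. We take the sum of two nondegenerate planes of the same discriminant, one from each eigenspace.
\end{proof}

\section{The Lagrange Theorem and the solvable radical}
\label{sec:radical}

From now on $Q$ is again an arbitrary automorphic loop. Theorem \ref{thm:main} and Lemma \ref{lem:lagrange} give:

\begin{theorem}[Lagrange and Cauchy Theorems]\label{thm:lagrange}
Let $Q$ be a finite automorphic loop. The order of every subloop divides $|Q|$, and $Q$ has an element of order $p$ for every prime $p$ dividing $|Q|$.
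\end{theorem}

By Theorem \ref{thm:main} and Proposition \ref{prp:known}(iv), a minimal normal subloop of a finite automorphic loop is an elementary abelian group or a direct product of nonabelian simple groups. In particular, automorphic loops of prime power order are solvable.

\begin{proposition}\label{prp:nuclear}
Let $N$ be a nonabelian minimal normal subloop of a finite automorphic loop $Q$. Then $N$ lies in the nucleus, and $\tau_N:x\mapsto T_x|_N$ is a homomorphism $Q\to\Aut(N)$.
\end{proposition}
\begin{proof}
Let $V$ be the kernel of $G$ on $Q/N$, and let $X=\sbl{L_n,R_n\mid n\in N}$. Then $X\unlhd V$, because $V=(V\cap H)X$. Fix $x\in Q$ and put $C=Nx$. The normal subgroup $X^{R_x}$ of $V$ induces on $C$ a group $\Sigma$ that is permutation isomorphic to $\Mlt(N)\cong N\times N$. It has trivial centralizer in $\Sym(C)$. So $\Sigma$ is the socle of the group induced by $V$ on $C$, and that group has no nontrivial abelian normal subgroup.

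The kernel of $X$ on $N$ is normal in $V$, and it is central in $X$ by Lemma \ref{lem:fix}. So it acts trivially on every coset $C$, and hence is trivial. Thus $X=\Lambda\times\Pi$, where $\Lambda=\{L_n\mid n\in N\}$ and $\Pi=\{R_n\mid n\in N\}$ are both isomorphic to $N$.

The groups $\Lambda$ and $\Pi$ are regular on $C$, commute, and have trivial centers. So $X$ is faithful on $C$. Its image is a normal product of simple groups, so it lies in $\Sigma$, and it equals $\Sigma$ by order. Then $[X,X^{R_x}]\le X\cap X^{R_x}$ also induces $\Sigma$ on $C$. Comparing orders, we get $X^{R_x}=X$.

Let $W$ be a simple factor of $N$. The group $\{L_n^{R_x}\mid n\in W\}$ is a simple factor of $X$, and $L_n^{R_x}$ maps $x$ to $nx=x\cdot nT_x$. If this group lay in $\Pi$, we would have $L_n^{R_x}=R_{nT_x}$ for $n\in W$. The automorphism $T_x$ would then reverse products in $W$, which is impossible. So the group lies in $\Lambda$, and $L_n^{R_x}=L_n$ by regularity. Hence $N$ lies in the nucleus. Finally, $n(xy)=x(nT_x\cdot y)=(xy)\cdot nT_xT_y$ for $n\in N$, so $\tau_N$ is a homomorphism.
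\end{proof}

Let $\Rad(Q)$ denote the largest solvable normal subloop of a finite loop $Q$.

\begin{theorem}\label{thm:radical}
If $Q$ is a finite automorphic loop, then $Q/\Rad(Q)$ is a group.
\end{theorem}
\begin{proof}
We may assume that $\Rad(Q)=1$. Then every minimal normal subloop $N$ is nonabelian, and $N\cap\ker\tau_N=Z(N)=1$. So the intersection of all the kernels $\ker\tau_N$ is trivial, and $Q$ embeds in $\prod_N\Aut(N)$.
\end{proof}

\begin{corollary}\label{cor:locally}
Every locally finite simple automorphic loop is a group.
\end{corollary}
\begin{proof}
We adapt Mal'cev's argument for locally solvable groups. Suppose that $c\ne1$ is the associator of $x,y,z$. The normal closure of $c$ is the whole loop. So there is a finite subloop $F$ in which the normal closure $N$ of $c$ contains $x,y,z$. The derived subloop $N'$ contains $c$ and is normal in $F$, so $N'=N$. But $N\le\Rad(F)$ by Theorem \ref{thm:radical}. Hence $N=1$, a contradiction.
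\end{proof}

\section{Sylow and Hall subloops}
\label{sec:hall}

Let $Q$ be a finite automorphic loop and $\pi$ a set of primes. A \emph{$\pi$-subloop} is a subloop whose order involves only primes from $\pi$. It is a \emph{Hall $\pi$-subloop} if its order is the $\pi$-part of $|Q|$, and a \emph{Sylow $p$-subloop} if moreover $\pi=\{p\}$.

For $C\subseteq Q$ let $D_C=\sbl{J_aJ_b\mid a,b\in C}\le G$. If $S$ is a subloop, then $D_S=\sbl{P_x\mid x\in S}$. If $B\unlhd S$, let $D(S,B)$ be the group generated by the $D_C$, where $C$ runs over the cosets of $B$ in $S$. This is a version of the relative displacement group of a quandle \cite{BS}. For odd order, the idea behind the next lemma is Glauberman's \cite{Gl1}.

\begin{lemma}\label{lem:displacement}
Let $S\le Q$.
\begin{enumerate}
\item[(i)] If $B\unlhd S$ is an elementary abelian $p$-group, then $D(S,B)$ is a $p$-group that stabilizes each coset of $B$ in $S$.
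\item[(ii)] If $S$ is a solvable $\pi$-subloop, then $D_S$ is a $\pi$-group.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The group $D_B$ acts on $B$ by translations. The kernel of this action centralizes every $J_b$, $b\in B$, so it is central in $D_B$. Thus $D_B$ is nilpotent and is generated by the $p$-elements $P_b$, so it is a $p$-group. It stabilizes each coset of $B$ in $S$, and so do its conjugates $D_{Bx}=D_B^{R_x}$, $x\in S$. Hence these $p$-groups normalize each other.

(ii) Use induction on $|S|$. Let $B$ be a minimal normal subloop of $S$, and put $Y=D(S,B)$. The involutions $J_x$, $x\in S$, normalize $Y$, and the coset $YJ_x$ depends only on $Bx$. So the kernel of $D_S/Y$ on $S/B$ is central. By induction, $D_S$ induces a $\pi$-group on $S/B$. Hence $D_S/Y$ is the direct product of a $\pi$-group and an abelian $\pi'$-group. It is generated by $\pi$-elements, so it is a $\pi$-group. By (i), so is $Y$.
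\end{proof}

\begin{lemma}\label{lem:translations}
Let $B$ be a minimal normal subloop of $Q$ that is an elementary abelian $p$-group. Suppose that $P_b\ne1$ for some $b\in B$. Then $G$ has an elementary abelian normal $p$-subgroup that contains all $L_b$, $R_b$ with $b\in B$, and whose orbits are the cosets of $B$.
\end{lemma}
\begin{proof}
Let $V$ be the kernel of $G$ on $Q/B$. The group $D(Q,B)\le V$ is a nontrivial normal $p$-subgroup of $G$. Let $Y$ be a minimal normal subgroup of $G$ inside it. By the minimality of $B$, the orbits of $Y$ are the cosets of $B$, and the stabilizer of $B$ in $G$ induces a primitive affine group on $B$. So $Y$ induces the translation group on $B$, with kernel $Y\cap H$.

For $b\in B$, the maps $L_b$ and $R_b$ centralize $Y/(Y\cap H)$. They also centralize $Y\cap H$, by Lemma \ref{lem:fix}. Since $V$ normalizes $Y\cap H$, their images lie in $O_p(V/C_V(Y))$. This group is trivial, because $G$ acts irreducibly on $Y$. So $L_b,R_b\in C_V(Y)$. On each coset of $B$, the group $C_V(Y)$ centralizes the transitive abelian group induced by $Y$, and hence induces the same group. Thus $C_V(Y)$ is as required.
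\end{proof}

\begin{proposition}\label{prp:hall}
Every finite solvable automorphic loop has a Hall $\pi$-subloop.
\end{proposition}
\begin{proof}
Let $Q$ be a minimal counterexample. Then $Q$ has no nontrivial normal $\pi$-subloop. Let $N$ be a minimal normal subloop. It is an elementary abelian $r$-group with $r\notin\pi$. By minimality, $A=Q/N$ is a nontrivial $\pi$-loop, and no proper subloop of $Q$ maps onto $A$.

Let $V$ be the kernel of $G$ on $A$. An element of $V\cap H$ of prime order different from $r$ would fix a point in every coset of $N$, so its fixed subloop would map onto $A$. Hence $V\cap H$ and $V$ are $r$-groups. As $H$ acts irreducibly on $N$, its normal $r$-subgroup $V\cap H$ acts trivially on $N$. So $V$ acts on $N$ by translations.

Let $B=M/N$ be a minimal normal subloop of $A$. It is an elementary abelian $p$-group with $p\in\pi$. If $M=Q$, then $|A|=p$ and Theorem \ref{thm:lagrange} gives a Hall subloop. So $M\ne Q$.

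Suppose that $P_b=1$ in $\Mlt(A)$ for all $b\in B$. Then $p=2$. An involution $y\in M$ has $P_y\in V$ and $P_y^2=1$, so $P_y=1$. Thus $\{y\in M\cap C(Q)\mid y^2=1\}$ is a nontrivial normal subloop. It meets $N$ trivially, so it is a $\pi$-subloop, a contradiction. Hence Lemma \ref{lem:translations} applies to $B\unlhd A$. Let $Y\unlhd G$ be the preimage of the subgroup of $\Mlt(A)=G/V$ that it provides.

\emph{Step 1: a Sylow $p$-subgroup of $Y$.} Let $Z_1$ be a Sylow $p$-subgroup of $Y\cap H$. As $Y/V$ is abelian and transitive on $B$, the group $Z_1$ acts trivially on $B$. So it fixes a point in every coset of $N$ in $M$. By minimality, $M\cap\Fix(Z_1)$ has a Hall $\pi$-subloop $E$, and $E$ maps isomorphically onto $B$.

The group $\Lambda=\sbl{L_y,R_y\mid y\in E}\le Y$ centralizes $Z_1$. It acts on $E$ by translations, with a central kernel by Lemma \ref{lem:fix}. So $\Lambda$ is nilpotent, say $\Lambda=Z_0\times V_0$, where $Z_0$ is a $p$-group and $V_0\le V\cap H$. Put $Z=Z_0Z_1$. It is a $p$-group with $1Z=E$ and $Y=VZ$, and $Z_1$ is the stabilizer of $N$ in $Z$. The group $V_0$ centralizes $Z$, and $J$ normalizes $Z$. Put
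\[
X=N_G(Z),\qquad W=X\cap V=C_V(Z),\qquad S=1X.
\]
Then $\Lambda\le X$. By the Frattini argument $G=XV$, so $S$ meets every coset of $N$.

\emph{Step 2: $S\cap N=1W$.} Let $n=1k\in N$ with $k\in X$. Then $k$ stabilizes $N$, so $Z_1^k=Z_1$, and $Z_1$ fixes $n$. Hence $R_n$ centralizes $Z_1$. Since $V_0$ fixes $n$, we have $En\subseteq n\Lambda\subseteq nZ=Ek$, and so $ER_n=Ek$. The automorphism $R_nk\inv$ therefore stabilizes $E$ and normalizes $Z_0$. Thus $Z_0^{R_n}=Z_0^k\le Z$. So $R_n\in W$, and $n\in1W$.

\emph{Step 3: $S\cap N=1$.} By Step 2, $S\cap N$ is a subgroup of $N$. Any $h\in H$ has the form $kv$, where $k\in X$ stabilizes $N$ and $v\in V$. So $(S\cap N)h$ is a translate of $S\cap N$ containing $1$. Hence $S\cap N$ is $H$-invariant, and it equals $1$ or $N$.

Suppose that it equals $N$. Then every $x\in M$ has the form $1wz$ with $w\in W$ and $z\in Z$, and $P_x=[J,w][J,z]$. The two factors commute and lie in $W$ and $Z$, respectively. If $x$ is a $p$-element, then so is $P_x$, and so $[J,w]=1$. For $p$ odd this gives $x^2=1P_x\in E$. For $p=2$ it gives $(1w)^2=1$, whence $1w=1$. In both cases $x\in E$. So $E$ is the set of $p$-elements of $M$, and it is a normal $\pi$-subloop of $Q$, a contradiction.

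Thus $S$ is a transversal to $N$, and $W$ fixes $S$ pointwise. For $x\in S$, the set $F_x=S\cap Mx$ has $|E|$ elements. It equals $Ex=xE=x\Lambda=xZ$.

\emph{Step 4: $S$ is a subloop.} Let $x,z\in S$. Write $R_x=vk$ with $v\in V$ and $k\in X$. The maps $R_x$ and $k$ agree modulo $N$, and $S$ is a transversal. So they agree at every point of $S$ that $R_x$ maps into $S$. This applies to all points of $E$, and in particular $1k=x$. It also applies to $x$: indeed $J$ preserves $S$, hence so does $J_x=J^k$, and $x^2=1J_x\in S$. Therefore $v$ fixes $x$ and all points of $E$. By Lemma \ref{lem:fix}, $v$ centralizes $\Lambda$ and $R_x$, so that $R_x=kv$.

The set $F=F_zk=S\cap M(zx)$ is a $\Lambda$-orbit. Hence so is $F_zx=Fv$. The same argument, applied to right and left translations, shows that $F_zx'$ and $z'F_x$ are $\Lambda$-orbits for all $x'\in F_x$ and $z'\in F_z$. These two orbits share the point $z'x'$. So they all coincide, and $F_zF_x=Fv$.

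The group $Z_1$ consists of automorphisms of $Q$ and stabilizes $F_z$ and $F_x$, so it stabilizes $Fv$. Thus $Z=Z_0Z_1$ stabilizes both $F$ and $Fv$. Then $Z$ and $Z^{v\inv}$ are Sylow $p$-subgroups of the stabilizer of $F$ in $Y=VZ$. So $Z^{v\inv}=Z^u$ for some $u\in V$ with $Fu=F$. Now $uv\in W$ fixes $S$ pointwise, whence $Fv=Fuv=F$. In particular $zx\in S$.

So $S$ is a subloop of order $|A|$, and $Q$ is not a counterexample.
\end{proof}

\begin{proposition}\label{prp:conjugate}
Let $N\unlhd Q$ be an elementary abelian $r$-group such that $Q/N$ is solvable of order prime to $r$. If $S,S'\le Q$ have order $|Q/N|$, then $S'h=S$ for some $h\in H$.
\end{proposition}
\begin{proof}
Both subloops map isomorphically onto $Q/N$. By Lemma \ref{lem:displacement}, $Y=D(Q,N)$ is a normal $r$-subgroup of $\widehat G$, while $D_S$ and $D_{S'}$ are $J$-invariant $r'$-groups. The coset $YP_x$ depends only on $Nx$, so $YD_S=YD_{S'}$. By the Schur--Zassenhaus Theorem, $D_{S'}^v=D_S$ for some $v\in Y$. Put $n=1v\in N$.

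Let $r$ be odd. By Glauberman's lemma on coprime action \cite[Lem. 3.24]{Isaacs}, we may choose $v\in C_Y(J)$. Then $P_n=1$, so $n=1$ and $v\in H$. Let $x'\in S'$ and $x\in S\cap Nx'$, and write $x'v=mx$ with $m\in N$. The elements $P_{mx}=P_{x'}^v$ and $P_x$ of $D_S$ agree modulo $Y$, so they are equal. Conjugating $J_{mx}=J_x$ by $R_x\inv$ gives $P_m=1$, so $m=1$. Hence $S'v=S$.

Let $r=2$. Both $J$ and $J_n=J^v$ normalize $D_S$. So $T_n=JJ_n\in Y$ normalizes $D_S$, and therefore centralizes it. Since $|S|$ is odd, $S=1D_S$, and so $T_n$ fixes $S$ pointwise. For $x\in S$ we get $J_{xn}=(JT_n)^{L_x}=J_xT_n$, and
\[
P_x^{R_n}=J_nJ_{xn}=JT_nJ_xT_n=P_x.
\]
Thus $h=vR_n\inv\in H$ conjugates $D_{S'}$ to $D_S$, and $S'h=1D_{S'}h=1D_S=S$.
\end{proof}

\begin{theorem}[Sylow and Hall Theorems]\label{thm:sylow}
Let $Q$ be a finite automorphic loop and $\pi$ a set of primes. Suppose that $\pi=\{p\}$ or that $Q$ is solvable. Then $Q$ has a Hall $\pi$-subloop $S$, and for every $\pi$-subloop $U$ there is $h\in\Inn(Q)$ with $Uh\le S$. In particular, all Hall $\pi$-subloops are conjugate under $\Inn(Q)$.
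\end{theorem}
\begin{proof}
Use induction on $|Q|$, and let $N$ be a minimal normal subloop.

Suppose that $N$ is nonabelian, so that $\pi=\{p\}$. Let $\ell=p$ if $p$ divides $|N|$, and otherwise let $\ell$ be any prime divisor of $|N|$. The number $t$ of Sylow $\ell$-subgroups of $N$ is prime to $p$, and $t>1$. By Proposition \ref{prp:nuclear}, $Q$ acts transitively on these subgroups through $\tau_N$. The stabilizer of one of them is a subloop $Q_0$ of order $|Q|/t$, and the other stabilizers are the subloops $Q_0T_n$, $n\in N$. If $U$ is a $p$-subloop, then $U\tau_N$ is a $p$-group, so $U$ lies in one of these stabilizers. The result follows by induction applied to $Q_0$.

Suppose that $N$ is an elementary abelian $r$-group. The preimage of a Hall $\pi$-subloop of $Q/N$ is solvable, so by Proposition \ref{prp:hall} it contains a Hall $\pi$-subloop $S$ of $Q$. Let $U$ be a $\pi$-subloop. By induction in $Q/N$ we may assume that $U\le SN$. If $r\in\pi$, then $SN=S$ and we are done. Otherwise $U$ and $S\cap UN$ both have order $|UN/N|$, and Proposition \ref{prp:conjugate} applies in $UN$.
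\end{proof}

\section{Open problems}

Corollary \ref{cor:locally} leaves open the infinite case of \cite[Problem 10.1]{KKPV}.

\begin{problem}
Is there a nonassociative simple automorphic loop that is not locally finite?
\end{problem}

\begin{problem}
Can Theorem \ref{thm:main} be proved without the classification of finite simple groups, assuming the Feit--Thompson Theorem?
\end{problem}

\end{document}
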